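\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\fe}{\mathrm{fe}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Universal stability of a force-based hybrid method\\ with an interface of optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the force-based coupling of an atomistic model with finite element Cauchy--Born elasticity on a simple lattice in dimension $d=2,3$. We prove that if the force balance equations of both models are imposed, in the sense of least squares, on $d-1$ layers of atoms, then the hybrid scheme is stable whenever the crystal is stable. The interface may have any shape, and the scheme has no parameter to adjust to the potential. The number $d-1$ is optimal: stability can fail with $d-2$ layers, and it can also fail for any fixed blending of the forces. We deduce second order convergence for smooth stable deformations of any size. For point defects with a coarsened mesh, we obtain convergence at the order of the interpolation error. The proof rests on an orthogonality relation between the two residual forces, which involves the adjugate of the finite element symbol.
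\end{abstract}

\noindent\textbf{Key words.} Multiscale method, atomistic-to-continuum, force-based coupling, universal stability, crystal defects

\noindent\textbf{AMS subject classifications.} 65N12, 65N15, 74S30

\section{Introduction}

Atomistic-to-continuum methods resolve individual atoms near a defect and use elasticity in the rest of a crystal; see \cite{TOP,LO}. Energy-based methods combine the two energies. Force-based methods, such as FEAt \cite{KGF}, CADD \cite{SMC} and the force-based quasicontinuum method, assign to each site the force of one of the two models. They are consistent by construction. They have no energy, however, and so a stable crystal need not give a stable scheme.

Dobson, Luskin and Ortner \cite{DLOa,DLOb} analyzed this question in one dimension. In higher dimension, the unconditional results require a wide transition between the models. Lu and Ming \cite{LM13} proved convergence when the forces are blended over a macroscopic distance. Li, Luskin and Ortner \cite{LLO} studied how wide the blending must be, and recorded the stability of the sharp interface as an open problem. Defects were treated by Li, Ortner, Shapeev and Van Koten \cite{LOSV}, and for multilattices in \cite{OLOV}, with a blending width that tends to infinity. The optimization-based coupling analyzed in \cite{OSBL} uses an overlap comparable in width to the atomistic region.

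For a sharp interface, the closest work is that of Lu and Ming \cite{LM14}. They proved second order convergence for a planar interface and small smooth loads, under a complementing condition that must be verified for each potential and each orientation. They left open interfaces with corners and coarsening of the mesh.

What one would like is a single scheme with a thin interface that is stable for every potential and every strain for which the crystal is stable. Ortner, Shapeev and Zhang \cite{OSZ}, working with energy-based methods, call such a scheme \emph{universally stable}. They construct one in one dimension, and show that the two-dimensional schemes they examine do not have this property.

In this paper we determine how thin the interface of a universally stable force-based method can be. We let the regions of the two force balance equations overlap. An overlap of one layer of atoms in two dimensions, or two layers in three dimensions, gives stability for all stable potentials, of any finite range, and for all interfaces. One layer fewer does not. In particular the scheme of \cite{LM14} is not universally stable, and we show that no scheme with a fixed blending profile is either. For the scheme with overlap, we prove convergence in the presence of corners, large deformations, point defects and coarsening.

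We follow \cite{LM13,LM14} in measuring stability in a discrete $H^2$ norm. In place of boundary regularity theory, we take the inner product of the two operators, as in the acute angle inequality of Sobolevskii and Ladyzhenskaya \cite{Sob,LU}. For systems this inner product has no sign, since the symbols do not commute. We restore the sign by multiplying one symbol by its adjugate, which is a classical device for elliptic systems \cite{ADN}. The adjugate of a nearest neighbor operator reaches $d-1$ layers, and this is the origin of the width.

\subsection{Atomistic model and Cauchy--Born rule}

Let $d\in\{2,3\}$. We use lattice coordinates, so the set of sites $\Omega$ is $\ZZ^d$ or the torus $(\ZZ/N\ZZ)^d$. The atom $x$ is located at $y(x)=\mathsf Ax+u(x)$, with $\mathsf A$ a nonsingular matrix. Put $D_ju(x)=u(x+e_j)-u(x)$ and $Du=(D_1u,\dots,D_du)$. We write $D^k u$ for the array of $k$th differences and $D^*$ for the adjoint of $D$. The $\ell^2$ norms over $\Omega$ and over a subset $U$ are $\norm{\cdot}$ and $\norm{\cdot}_U$. The ball of radius $r$ about the origin is $B_r$.

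The atomistic energy is
\[
\sum_{x\in\Omega}V\bigl((u(x+\rho)-u(x))_{\rho\in\mathcal R}\bigr),
\]
where $\mathcal R=-\mathcal R\subset\ZZ^d$ is finite. The many-body potential $V$ is smooth and has the usual point symmetry $V((-g_{-\rho})_\rho)=V((g_\rho)_\rho)$. The derivative of the energy with respect to $u(x)$ is denoted by $\F_\at[u](x)$. The Cauchy--Born energy density is $W(F)=V((F\rho)_\rho)$.

Let $\T$ be the Kuhn triangulation. Its simplices have the vertices $x$, $x+e_{\pi(1)}$, $x+e_{\pi(1)}+e_{\pi(2)},\dots$, with $\pi$ a permutation. The lattice basis is arbitrary, so this includes the equilateral mesh on the triangular lattice. We identify a lattice function with its piecewise linear interpolant; then $\norm{\nabla u}_{L^2}=\norm{Du}$. With $\zeta_x$ the nodal basis function, the finite element force is
\begin{equation}\label{eq:fe}
\F_\fe[u](x)=\int W'(\nabla u)\nabla\zeta_x .
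\end{equation}
This is also the atomistic force of a site potential $V_\fe$, namely the average of $W(\nabla u)$ over the simplices containing the site. The potential $V_\fe$ is point symmetric, and its Cauchy--Born density is $W$.

For $*\in\{\at,\fe\}$, let $\HH_*[u]$ be the linearization of $\F_*$ at $u$, and put $\HH_*=\HH_*[0]$. The symbol $h_*(\xi)$ of $\HH_*$ is a real symmetric matrix and is even in $\xi$. Define the acoustic tensor $h_\CB$ by $a\cdot h_\CB(\xi)a=W''(0)(a\otimes\xi,a\otimes\xi)$, and set
\[
\Lambda^2(\xi)=\sum_{j=1}^d4\sin^2\frac{\xi_j}2,\qquad
\gamma_\at=\inf_{\xi\in[-\pi,\pi]^d\setminus\{0\}}\frac{\lambda_{\min}(h_\at(\xi))}{\Lambda^2(\xi)},\qquad
\gamma_\CB=\min_{|\xi|=1}\lambda_{\min}(h_\CB(\xi)).
\]

\begin{assumption}\label{A}
The crystal is stable: $\gamma_\at>0$.
\end{assumption}

This is equivalent to the phonon condition in \cite{LM14}. Any homogeneous strain $F$ can be absorbed into $V$. We then write $\HH^F_*$ and $\gamma_\at(F)$.

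\subsection{Formulation of the hybrid method}

Divide the sites into three disjoint sets, $\Omega=\Omega_a\cup\Gamma\cup\Omega_c$, called the atomistic region, the interface and the continuum region. Given a load $f$, we call $u$ \emph{admissible} if
\begin{equation}\label{eq:constraint}
\F_\at[u]=f\ \text{ on }\Omega_a,\qquad \F_\fe[u]=f\ \text{ on }\Omega_c .
\end{equation}
On the interface both models are given the same weight. The hybrid method is to
\begin{equation}\label{eq:method}
\text{minimize}\quad J(u)=\norm{\F_\at[u]-f}_\Gamma^2+\norm{\F_\fe[u]-f}_\Gamma^2\quad\text{over admissible }u .
\end{equation}
For $\Gamma=\emptyset$ this is the sharp interface scheme of \cite{LM14}. There are no ghost forces, since for $f=0$ every homogeneous deformation is admissible and has $J=0$.

\subsection{Stability condition at the interface}

Distances between sets of sites are measured by the number of edges of $\T$ in a shortest path. The interface has \emph{width at least $k$} if $\operatorname{dist}(\Omega_a,\Omega_c)\ge k+1$. Our only condition at the interface is geometric.

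\begin{assumption}\label{B}
The interface has width at least $d-1$.
\end{assumption}

Thus one may choose any set $\Omega_a$ and let $\Gamma$ consist of the next $d-1$ layers of sites. Under Assumption~\ref{B}, the equations on $\Omega_c$ do not involve the atoms of $\Omega_a$. Once $u|_\Gamma$ is given, \eqref{eq:constraint} therefore consists of a finite element Dirichlet problem followed by an atomistic Dirichlet problem. So \eqref{eq:method} is a least squares problem for the interface atoms.

\subsection{Main results}

\begin{theorem}[Universal stability]\label{thm:stab}
Under Assumptions~\ref{A} and~\ref{B}, every $v\in\ell^2(\Omega;\RR^d)$ satisfies
\begin{equation}\label{eq:stab}
\norm{D^2v}\le\frac{C}{\gamma_\at\,\gamma_\CB^{\,d+2}}
\Bigl(\norm{\HH_\at v}_{\Omega_a\cup\Gamma}+\norm{\HH_\fe v}_{\Omega_c\cup\Gamma}\Bigr).
\end{equation}
The constant $C$ depends only on $\mathcal R$ and on an upper bound for $|V''(0)|$. It is independent of $N$ and of the partition.
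\end{theorem}

\textit{Remark.} If $\Omega_a\subset\ZZ^d$ contains arbitrarily large balls, the factor in \eqref{eq:stab} cannot be smaller than $1/\gamma_\at$. To see this, take $v$ supported deep inside $\Omega_a$. So the scheme loses stability at the same strain as the crystal. If the instability occurs at a finite wavelength, it also does so at the same rate.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\mathsf A$ be arbitrary, and let $W$ be the St.~Venant--Kirchhoff density with positive Lam\'e moduli. Let $\beta:\ZZ\to[0,1]$ satisfy $\beta_n>0$ for $n\le0$ and $\beta_n=0$ for $n>0$. Then there is a frame indifferent potential $V$, with Cauchy--Born density $W$ and satisfying Assumption~\ref{A}, for which the following holds. There is a nonzero function $v(x)=(-1)^{x_2}v_{x_1}$, with $v_n=0$ for $n<0$ and $v_n$ decaying exponentially as $n\to\infty$, such that
\begin{align}
\beta_{x_1}\HH_\at v(x)+(1-\beta_{x_1})\HH_\fe v(x)&=0\qquad\text{for all }x\in\ZZ^d,\label{eq:opt1}\\
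\HH_\at v(x)&=0\qquad\text{for }1\le x_1\le d-2.\label{eq:opt2}
\end{align}
\end{theorem}

By \eqref{eq:opt1}, no fixed blending profile is universally stable. Next take $\beta_n=1$ for all $n\le0$. Then $\HH_\at v=0$ for $x_1\le d-2$ and $\HH_\fe v=0$ for $x_1\ge1$, so both equations hold on a planar interface of width $d-2$. Cutting $v$ off at $x_1=N/4$ shows that on tori of even size the constant in \eqref{eq:stab} is then at least exponentially large in $N$. Hence the width in Assumption~\ref{B} cannot be reduced.

We turn to the nonlinear problem. An equilibrium $\bar u$ is \emph{strongly stable} if, for some $\gamma>0$,
\begin{equation}\label{eq:strong}
\langle\HH_\at[\bar u]v,v\rangle\ge\gamma\norm{Dv}^2\qquad\text{for all finitely supported }v .
\end{equation}

First let $\Omega$ be the torus, and put $\varepsilon=1/N$. Hybrid forces need not sum to zero, which \cite{LM14} handles by a projection. Equivalently, we take $u$ with mean zero and replace $f$ by $f+c$ in \eqref{eq:constraint} and \eqref{eq:method}, where $c\in\RR^d$ is an additional unknown. Put
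\[
\operatorname{err}(u,c)=N^{1-d/2}\norm{D^2(u-\bar u)}+N|c| .
\]
The first term is equivalent to the discrete $H^2$ norm of the error after rescaling to the unit cell, which is the norm used in \cite{LM14}.

\begin{theorem}[Convergence for smooth deformations]\label{thm:smooth}
Let $\bar u$ be a solution of $\F_\at[\bar u]=f$ with mean zero that satisfies \eqref{eq:strong} and
\[
|D^j\bar u|\le MN^{1-j},\qquad 1\le j\le4 .
\]
Suppose that Assumption~\ref{B} holds and $1\le\#\Gamma\le MN^{d-1}$. There are positive $N_0,\delta,C$, depending only on $V$, $M$ and $\gamma$, such that for $N\ge N_0$ problem \eqref{eq:method} has a minimizer in the ball $\{\operatorname{err}\le\delta\varepsilon\}$, and every such minimizer satisfies
\[
\operatorname{err}(u,c)\le C\varepsilon^2 .
\]
\end{theorem}

The strain need not be small. The bound on $\#\Gamma$ only limits the area of the interface, so polyhedral and Lipschitz regions are allowed. The small smooth loads of \cite{LM14} are a special case: under Assumption~\ref{A}, the inverse function theorem in a discrete Sobolev space of high order provides $\bar u$.

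Finally, we consider a point defect. Let $\Omega=\ZZ^d$ and $f=0$, and replace $V$ at finitely many sites by other smooth potentials. Let $\bar u$ be a strongly stable equilibrium with $D\bar u\in\ell^2$. We use three facts from \cite[Sections 2.1--2.2]{EOS}. Functions with compactly supported $Dv$ are dense in $\{v:Dv\in\ell^2\}$. The perfect crystal satisfies Assumption~\ref{A}. After subtracting a constant from $\bar u$,
\begin{equation}\label{eq:decay}
|D^j\bar u(x)|\le C\langle x\rangle^{1-d-j},\qquad 0\le j\le4,\qquad\langle x\rangle=1+|x| .
\end{equation}

\begin{assumption}\label{C}
The numbers $M\ge3$ and $\alpha\in(1,1+d/2)$ are fixed, and $R$ is a parameter.
\begin{enumerate}
\item[(i)] $B_R\cap\ZZ^d\subset\Omega_a$, $\ \Omega_a\cup\Gamma\subset B_{MR}$, and $\#\Gamma\le MR^{d-1}$.
\item[(ii)] $\T_h$ is a conforming triangulation of a polytope $\Omega_h$, with vertices in $\ZZ^d$ and shape regularity constant at most $M$. Moreover $B_{R_c}\subset\Omega_h\subset B_{R^M}$, where $R_c=R^{1+2/d}$.
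\item[(iii)] $\T_h$ contains all simplices of $\T$ that meet $B_{5MR}$, and every $T\in\T_h$ has diameter at most $M(1+R^{-1}\min_{x\in T}|x|)^\alpha$.
\end{enumerate}
\end{assumption}

These are the usual graded meshes, and they can be chosen with $O(R^d)$ nodes \cite{LOSV}. Let $X_h$ be the space of continuous piecewise linear functions on $\T_h$ that vanish outside $\Omega_h$. In \eqref{eq:fe} we now use the nodal basis of $X_h$, and the second equation of \eqref{eq:constraint} is imposed at the interior nodes that lie in $\Omega_c$.

\begin{theorem}[Convergence for point defects]\label{thm:defect}
Let $\bar u$ be as above, and suppose that Assumptions~\ref{B} and~\ref{C} hold. There are $R_0$ and $C$, depending only on the potentials, $\bar u$, $M$ and $\alpha$, such that for $R\ge R_0$ problem \eqref{eq:method} has a minimizer in
\[
\mathcal U=\{u\in X_h:\norm{\nabla(u-\bar u)}_{L^2(\RR^d)}\le R^{-1}\},
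\]
and every such minimizer satisfies
\[
\norm{\nabla(u-\bar u)}_{L^2(\RR^d)}\le CR^{-d/2-1}.
\]
\end{theorem}

In terms of the number $n\simeq R^d$ of unknowns, the error is $O(n^{-1})$ in two dimensions and $O(n^{-5/6})$ in three. This is the order of the interpolation error. It is also the algebraic order obtained in \cite{LOSV} with a blending region of growing width.

Section~\ref{sec:reg} proves Theorem~\ref{thm:stab}. Section~\ref{sec:conv} extends it to deformed and defective crystals and derives Theorems~\ref{thm:smooth} and~\ref{thm:defect}. The examples that prove Theorem~\ref{thm:opt} are in Section~\ref{sec:ex}, and Section~\ref{sec:concl} concludes.

\section{Regularity estimate of the hybrid scheme}\label{sec:reg}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$, $R$, the partition and the mesh. For a lattice function $g$, let $[g](x)$ be the maximum of $|g|$ over a ball about $x$ whose radius depends only on $\mathcal R$.

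\subsection{Consistency}

The two lemmas below are versions of known facts \cite{EM,LM13,OT}. We include proofs for the form that we need.

\begin{lemma}\label{lem:stress}
For $*\in\{\at,\fe\}$ we have $\F_*[u]=D^*S_*[u]$. Here $S_*[u](x)$ is a smooth function of finitely many values $Du(x+\nu)$, and it equals $W'(F)$ when all these values equal $F$. Consequently, as long as $Du$ is bounded, the derivative $S_*'[u]$ satisfies
\begin{equation}\label{eq:S1}
|S_*'[u]v-W''(Du)Dv|\lesssim[D^2v]+[D^2u][Dv].
\end{equation}
If $Dv$ and $Dv'$ are bounded as well, then
\begin{equation}\label{eq:S2}
|S_*[u+v]-S_*[u+v']-S_*'[u](v-v')|\lesssim([Dv]+[Dv'])\,[D(v-v')].
\end{equation}
\end{lemma}

\begin{proof}
Join $0$ to each $\rho$ by a path of unit steps. This gives
\[
v(x+\rho)-v(x)=\sum_{j,\nu}c^\rho_{j\nu}D_jv(x+\nu),\qquad\sum_\nu c^\rho_{j\nu}=\rho_j .
\]
Insert this into the first variation of the energy. The $j$th column of $S_\at[u](x)$ is then $\sum_{\rho,\nu}c^\rho_{j\nu}\,\partial_\rho V$, with $\partial_\rho V$ evaluated at the site $x-\nu$. For $Du\equiv F$ it equals $\sum_\rho\rho_j\partial_\rho V=W'(F)e_j$.

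It follows that $S_\at'[u]v=\sum_\nu a_\nu Dv(\cdot+\nu)$. The coefficients $a_\nu$ are smooth functions of nearby values of $Du$, and $\sum_\nu a_\nu=W''(F)$ when $Du\equiv F$. Both estimates now follow from the mean value theorem. The same argument applies to $V_\fe$.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $u\in C^4$ have bounded gradient, and let $m_j$ be the maximum of $|\nabla^ju|$ over a ball of fixed, sufficiently large radius about the site $x$. Then
\[
|\F_*[u](x)+\operatorname{div}W'(\nabla u)(x)|\lesssim m_4+m_2m_3+m_2^3 .
\]
\end{lemma}

\begin{proof}
For $|t|\le1$ put $u_t(x')=(u(x+tx')-u(x))/t$, extended continuously to $t=0$, and let $\varphi(t)=\F_*[u_t](0)$. Since $u_{-t}(x')=-u_t(-x')$, point symmetry shows that $\varphi$ is odd. By Lemma~\ref{lem:stress}, $\varphi'(0)=-\operatorname{div}W'(\nabla u)(x)$. Also $|\partial_t^ku_t|\lesssim m_{k+1}$ on the stencil, so $|\varphi'''|\lesssim m_4+m_2m_3+m_2^3$. Taylor's formula for $\varphi(1)=\F_*[u](x)$ gives the claim.
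\end{proof}

To apply this lemma to a lattice function $u$, we use a smooth interpolant $\mathcal Iu$. Take the tensor product Lagrange interpolants with nodes $x+\{-2,\dots,2\}^d$, and patch them with a smooth, translation invariant partition of unity subordinate to the cubes $x+(-1,1)^d$. The operator $\mathcal I$ is local and reproduces cubic polynomials. Hence $|\nabla^j\mathcal Iu|\lesssim[D^ju]$ for $0\le j\le4$.

By Lemma~\ref{lem:stress} and evenness, $h_*(\xi)=h_\CB(\xi)+O(|\xi|^4)$. Therefore $\gamma_\CB\ge\gamma_\at$ and
\begin{equation}\label{eq:symb1}
|h_*|\lesssim\Lambda^2,\qquad|h_\at-h_\fe|\lesssim\Lambda^4 .
\end{equation}
Plancherel's theorem gives $\int W''(0)(\nabla v,\nabla v)\ge\gamma_\CB\norm{\nabla v}_{L^2}^2$ for all $v\in H^1(\RR^d)$. Applied to piecewise linear functions, this yields
\begin{equation}\label{eq:symb2}
h_\fe\ge\gamma_\CB\Lambda^2I .
\end{equation}

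\subsection{Proof of Theorem~\ref{thm:stab}}

In this proof the implied constants depend only on $\mathcal R$ and $|V''(0)|$. Integrals in $\xi$ are normalized, and they are sums if $\Omega$ is a torus. Put
\[
p=\one_{\Omega_a\cup\Gamma}\HH_\at v,\qquad q=\one_{\Omega_c\cup\Gamma}\HH_\fe v,\qquad\varrho=\norm p+\norm q .
\]
Recall that $\norm{D^2v}^2=\int\Lambda^4|\widehat v|^2$.

\medskip\noindent\emph{Step 1. Orthogonality.}
Let $Q$ be the difference operator whose symbol is the adjugate matrix of $h_\fe(\xi)$. The operator $\HH_\fe$ couples sites at distance at most one. The entries of the adjugate are homogeneous polynomials of degree $d-1$ in the entries of $h_\fe$. Hence $Q$ is bounded, and it couples sites at distance at most $d-1$.

Now $\HH_\at v-p$ is supported in $\Omega_c$, and $\HH_\fe v-q$ is supported in $\Omega_a$. These sets are at distance at least $d$, so
\begin{equation}\label{eq:orth}
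\bigl\langle\HH_\at v-p,\;Q(\HH_\fe v-q)\bigr\rangle=0 .
\end{equation}
Together with \eqref{eq:symb1}, this gives
\[
\langle\HH_\at v,Q\HH_\fe v\rangle=\langle p,Q\HH_\fe v\rangle+\langle\one_{\Omega_c}\HH_\at v,Qq\rangle\lesssim\varrho\,\norm{D^2v}.
\]

\medskip\noindent\emph{Step 2. Short waves.}
The symbol of $Q\HH_\fe$ is the scalar $\det h_\fe$. By \eqref{eq:symb2},
\[
\langle\HH_\at v,Q\HH_\fe v\rangle=\int\det h_\fe\;\widehat v^{\,*}h_\at\widehat v\ge\gamma_\at\gamma_\CB^d\int\Lambda^{2d+2}|\widehat v|^2 .
\]
Since $d\le3$, we have $\Lambda^8\lesssim\Lambda^{2d+2}$. Thus \eqref{eq:symb1} and Step 1 imply
\begin{equation}\label{eq:short}
\norm{(\HH_\at-\HH_\fe)v}^2\lesssim\gamma_\at^{-1}\gamma_\CB^{-d}\,\varrho\,\norm{D^2v}.
\end{equation}

\medskip\noindent\emph{Step 3. Long waves.}
We have $\HH_\fe v=q+\one_{\Omega_a}p-\one_{\Omega_a}(\HH_\at-\HH_\fe)v$ on all of $\Omega$. By \eqref{eq:symb2} and \eqref{eq:short},
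\[
\gamma_\CB\norm{D^2v}\le\norm{\HH_\fe v}\le\varrho+C\bigl(\gamma_\at^{-1}\gamma_\CB^{-d}\,\varrho\,\norm{D^2v}\bigr)^{1/2}.
\]
Young's inequality gives $\norm{D^2v}\lesssim(\gamma_\CB^{-1}+\gamma_\at^{-1}\gamma_\CB^{-d-2})\varrho$. Since $\gamma_\at\le\gamma_\CB\lesssim1$, this is \eqref{eq:stab}. \qed

\medskip
\textit{Remark.} The stencil of $\HH_\at$ plays no role in \eqref{eq:orth}. The proof applies to any stable multiplier $h_\at$ that satisfies \eqref{eq:symb1}, even one of infinite range.

\section{Stability and convergence}\label{sec:conv}

\subsection{Preliminaries}

Assumption~\ref{B} is in force throughout this section. Write $U^+$ for the set of sites within distance one of $U$.

Let $U$ be $\Omega_a$ or $\Omega_c$. Every edge leaving $U$ ends in $\Gamma$. So $D_j(\one_Uw)$ equals $D_jw$ or $0$, except on such edges, where it differs from $D_jw$ by the value of $\pm w$ at the endpoint in $\Gamma$. Summation by parts gives
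\begin{equation}\label{eq:parts}
|\langle D^*\sigma,\one_Uw\rangle|\lesssim\norm{\sigma}_{U^+}\norm{Dw}_{U^+}+\norm{\sigma}_{\Gamma^+}\norm{w}_\Gamma .
\end{equation}

Next suppose that $\Gamma$ lies in a ball or torus of size $\simeq L$, and that $\#\Gamma\lesssim L^{d-1}$. If $w$ has mean zero on that ball or torus, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:thin}
\norm w_\Gamma\le(\#\Gamma)^{1/4}\norm w_{\ell^4}\lesssim L^{(d-1)/4}L^{1-d/4}\norm{Dw}=L^{3/4}\norm{Dw},
\end{equation}
where the last norms are taken over the ball or torus. This gains a factor $L^{-1/4}$ over the Poincar\'e inequality, and that factor will absorb the lower order terms.

The next lemma is used to construct admissible functions.

\begin{lemma}\label{lem:dir}
Let $\bar u$ and the partition be as in Theorem~\ref{thm:smooth} or Theorem~\ref{thm:defect}. There is $\delta_0>0$, independent of $N$, $R$ and the partition, with the following property. Suppose that $[D(w-\bar u)]\le\delta_0$ on $\Omega_a^+$ and $\norm{\sigma}_{\Omega_a^+}\le\delta_0$. Then there is $z$, supported in $\Omega_a$, with $\norm{Dz}\lesssim\norm\sigma_{\Omega_a^+}$ and
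\[
\F_\at[w+z]=\F_\at[w]-D^*\sigma\ \text{ on }\Omega_a,\qquad\F_\fe[w+z]=\F_\fe[w]\ \text{ on }\Omega_c .
\]
\end{lemma}

\begin{proof}
The second identity holds for every $z$ supported in $\Omega_a$. The first says that
\[
\langle\HH_\at[\bar u]z,\phi\rangle=-\langle\sigma+n(z),D\phi\rangle,\qquad n(z)=S_\at[w+z]-S_\at[w]-S_\at'[\bar u]z,
\]
for all $\phi$ supported in $\Omega_a$. We have $n(0)=0$. Estimate \eqref{eq:S2}, which also holds when finitely many site potentials are changed, gives
\[
\norm{n(z)-n(z')}_{\Omega_a^+}\lesssim(\delta_0+\norm{Dz}+\norm{Dz'})\norm{D(z-z')}.
\]
By \eqref{eq:strong}, for small $\delta_0$ the contraction principle applies on the ball $\norm{Dz}\le2\gamma^{-1}\norm\sigma_{\Omega_a^+}$.
\end{proof}

\subsection{Smooth deformations}

\begin{proposition}\label{prop:smooth}
Let $\bar u$ be as in Theorem~\ref{thm:smooth}, and let $\#\Gamma\le MN^{d-1}$, where $\Gamma$ may be empty. For $N$ large, all $v$ with mean zero and all $c\in\RR^d$ satisfy
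\[
\norm{D^2v}+N^{d/2}|c|\lesssim\varrho:=\norm{\HH_\at[\bar u]v-c}_{\Omega_a\cup\Gamma}+\norm{\HH_\fe[\bar u]v-c}_{\Omega_c\cup\Gamma}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that for large $N$, every value $F=D\bar u(x)$ has $\gamma_\at(F)\ge\gamma/2$. Otherwise there are counterexamples with $N\to\infty$ and $D\bar u(x_N)\to F$. Fix a finitely supported $v$, and apply \eqref{eq:strong} to $v(\cdot-x_N)$. Since $|D^2\bar u|\le M/N$, we obtain $\langle\HH_\at^Fv,v\rangle\ge\gamma\norm{Dv}^2$ in the limit. So $\gamma_\at(F)\ge\gamma$. But $\gamma_\at$ is continuous in $F$ by Lemma~\ref{lem:stress}, which is a contradiction.

\emph{Step 2.} Take a smooth partition of unity $\{\eta_k\}$ whose supports have diameter at most $\theta N$. Let $F_k$ be a value of $D\bar u$ on the support of $\eta_k$. Near this support the coefficients of $S_*'[\bar u]$ differ from their values at $F_k$ by $O(\theta+N^{-1})$. Their differences are $O(N^{-1})$. Therefore
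\[
\norm{(\HH_*[\bar u]-\HH_*^{F_k})(\eta_kv)}\lesssim(\theta+N^{-1})\norm{D^2(\eta_kv)}+N^{-1}\norm{D(\eta_kv)} .
\]
Apply Theorem~\ref{thm:stab} at the strain $F_k$ to $\eta_kv$. Fix $\theta$ so small that the first term on the right can be absorbed. The commutator of $\HH_*[\bar u]$ with $\eta_k$ is bounded by $C(N^{-1}\norm{Dv}+N^{-2}\norm v)\lesssim N^{-1}\norm{Dv}$. Summing over the finitely many $k$ gives
\begin{equation}\label{eq:garding}
\norm{D^2v}\lesssim\varrho+N^{d/2}|c|+N^{-1}\norm{Dv}.
\end{equation}

\emph{Step 3.} On the whole torus,
\[
\HH_\at[\bar u]v-c=r+\one_{\Omega_c}D^*\sigma,\qquad\sigma=S_\at'[\bar u]v-S_\fe'[\bar u]v,
\]
with $\norm r\le\varrho$. By \eqref{eq:S1} and the Poincar\'e inequality, $\norm\sigma\lesssim\norm{D^2v}$. Take the inner product first with $v$ and then with $c$. Using \eqref{eq:strong}, \eqref{eq:parts} and \eqref{eq:thin}, we get
\begin{align*}
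\gamma\norm{Dv}^2&\lesssim\bigl(N\varrho+N^{3/4}\norm{D^2v}\bigr)\norm{Dv},\\
N^d|c|^2&\lesssim\bigl(N^{d/2}\varrho+N^{(d-1)/2}\norm{D^2v}\bigr)|c| .
\end{align*}
Hence $N^{-1}\norm{Dv}+N^{d/2}|c|\lesssim\varrho+N^{-1/4}\norm{D^2v}$. Combined with \eqref{eq:garding}, this proves the claim for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $E=N^{d/2-3}$ and $\tau=\F_\fe[\bar u]-f$. Lemma~\ref{lem:cons}, applied to $\mathcal I\bar u$ for both models, gives $\norm\tau\lesssim E$. Let
\[
\mathcal N_*(v)=\F_*[\bar u+v]-\F_*[\bar u]-\HH_*[\bar u]v .
\]
The Sobolev inequality gives $\norm{Dv}_{\ell^\infty}\le\norm{Dv}_{\ell^4}\lesssim N^{1-d/4}\norm{D^2v}$. So \eqref{eq:S2} implies
\begin{equation}\label{eq:nonlin}
\norm{\mathcal N_*(v)-\mathcal N_*(v')}\lesssim N^{2-d/2}\bigl(\norm{D^2v}+\norm{D^2v'}\bigr)\norm{D^2(v-v')}
\end{equation}
whenever $\norm{D^2v},\norm{D^2v'}\le N^{d/2-2}$.

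\emph{Step 1. $J$ controls the error.} Let $(u,c)$ be admissible with $\operatorname{err}(u,c)\le\delta\varepsilon$, and put $v=u-\bar u$. Then $\norm{D^2v}\le\delta N^{d/2-2}$, and
\begin{align*}
\HH_\at[\bar u]v-c&=(\F_\at[u]-f-c)-\mathcal N_\at(v),\\
\HH_\fe[\bar u]v-c&=(\F_\fe[u]-f-c)-\tau-\mathcal N_\fe(v).
\end{align*}
For $\delta$ small, Proposition~\ref{prop:smooth} and \eqref{eq:nonlin} give
\begin{equation}\label{eq:apost}
\norm{D^2(u-\bar u)}+N^{d/2}|c|\lesssim J(u,c)^{1/2}+E .
\end{equation}

\emph{Step 2. An admissible pair with small $J$.} Apply Proposition~\ref{prop:smooth} with the partition $\Omega_c=\Omega$. It shows that $\HH_\fe[\bar u]$ is invertible on functions with mean zero, with $\norm{D^2v}\lesssim\norm{\HH_\fe[\bar u]v}$.

Return to the given partition, and let $c^*$ be the mean of $\one_{\Omega_c}\tau$. By \eqref{eq:nonlin} and the contraction principle, there is $e$ with
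\[
\F_\fe[\bar u+e]=\F_\fe[\bar u]-\one_{\Omega_c}\tau+c^*,\qquad\norm{D^2e}+N^{d/2}|c^*|\lesssim E .
\]
Thus $\F_\fe[\bar u+e]-f-c^*$ vanishes on $\Omega_c$ and equals $\tau$ on $\Gamma$. On $\Omega_a\cup\Gamma$ we have
\[
\F_\at[\bar u+e]-f-c^*=D^*\sigma,\qquad
\sigma=(S_\at[\bar u+e]-S_\at[\bar u])-(S_\fe[\bar u+e]-S_\fe[\bar u]).
\]
By \eqref{eq:S1} and \eqref{eq:S2},
\[
\norm\sigma\lesssim\norm{D^2e}+N^{-1}\norm{De}+\norm{De}_{\ell^4}^2\lesssim E .
\]
Lemma~\ref{lem:dir} provides $z$ with $\norm{Dz}\lesssim E$. Let $u^*$ be $\bar u+e+z$ minus its mean. Then $(u^*,c^*)$ is admissible, $\operatorname{err}(u^*,c^*)\lesssim\varepsilon^2$, and
\[
J(u^*,c^*)^{1/2}\lesssim\norm\sigma+\norm\tau+\norm{Dz}\lesssim E .
\]

\emph{Step 3.} The admissible pairs in the ball form a nonempty compact set, so $J$ attains its minimum there. Every minimizer has $J^{1/2}\lesssim E$, and \eqref{eq:apost} gives $\operatorname{err}\lesssim N^{1-d/2}E=\varepsilon^2$. In particular, it lies in the interior of the ball and is a local minimizer of \eqref{eq:method}.
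\end{proof}

\textit{Remark.} A solution of the classical sharp interface scheme, with $\Gamma$ assigned to either model, is admissible. If it lies in the ball, \eqref{eq:apost} bounds its error by the mismatch of the two forces on $d-1$ layers, up to the consistency error. No complementing condition is needed for this bound.

\subsection{Point defects and coarsening}

In this subsection $\HH_*$ and $S_*'$, written without an argument, refer to the perfect crystal. By \eqref{eq:decay}, the coefficients of $S_\at'[\bar u]$ differ from those of $S_\at'$ by $O(\langle x\rangle^{-d})$. In $B_{5MR}$ we regard elements of $X_h$ as lattice functions.

Simplices with vertices in $\ZZ^d$ have volume at least $1/d!$. Hence
\begin{equation}\label{eq:inverse}
|\nabla v|_T|\lesssim\norm{\nabla v}_{L^2(T)}\qquad(v\in X_h,\ T\in\T_h).
\end{equation}
We also need Hardy's inequality in $H_0^1(B_{R^M})$. For $d=2$ we use its logarithmic form, with weight $|x|\log(R^M/|x|)$. In both dimensions it gives
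\begin{equation}\label{eq:hardy}
\norm{v/(R+|x|)}_{L^2}\lesssim\log R\,\norm{\nabla v}_{L^2}\qquad(v\in X_h).
\end{equation}
So the mean $\bar v$ of $v$ over $B_{4MR}$ satisfies $|\bar v|\lesssim R^{1-d/2}\log R\,\norm{\nabla v}_{L^2}$. Applying \eqref{eq:thin} to $v-\bar v$, we obtain
\begin{equation}\label{eq:thin2}
\norm v_\Gamma\lesssim(R^{3/4}+R^{1/2}\log R)\norm{\nabla v}_{L^2}\lesssim R^{3/4}\norm{\nabla v}_{L^2}.
\end{equation}

\begin{proposition}\label{prop:defect}
For $R$ large, all admissible $u,u'\in\mathcal U$ satisfy
\[
\norm{\nabla(u-u')}_{L^2}\lesssim R^{3/4}\bigl(J(u)^{1/2}+J(u')^{1/2}\bigr).
\]
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence with $R\to\infty$ along which the ratio of the left side to the right side tends to infinity. We omit the index of the sequence. Put $v=(u-u')/\norm{\nabla(u-u')}_{L^2}$, and subtract the equations for $u$ and $u'$.

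By \eqref{eq:S2}, the atomistic equations give
\begin{equation}\label{eq:la}
\HH_\at v+D^*k_a=r_a\ \text{ on }\Omega_a\cup\Gamma,\qquad|k_a|\lesssim(\langle x\rangle^{-d}+R^{-1})[Dv]\ \text{ in }B_{4MR}.
\end{equation}
Consider next the simplices that have a vertex in $\Gamma\cup\Omega_c$. They lie outside $B_{R/2}$, so on them $|\nabla u|+|\nabla u'|\lesssim R^{-1}$, by \eqref{eq:decay} and \eqref{eq:inverse}. The finite element equations therefore give
\begin{equation}\label{eq:lc}
G(x):=\int(W''(0)\nabla v+k_c)\nabla\zeta_x=r_c(x)\ \text{ at the nodes in }\Gamma\cup\Omega_c,\qquad\norm{k_c}_{L^2}\lesssim R^{-1},
\end{equation}
where we set $k_c=0$ on the other simplices. The residuals $r_a$ and $r_c$ are supported in $\Gamma$, and
\[
\norm{r_a}+\norm{r_c}=o(R^{-3/4}).
\]
The formula for $G$ makes sense at all interior nodes. In $B_{4MR}$ it can be written as $G=\HH_\fe v+D^*\kappa$ with $\norm\kappa\lesssim R^{-1}$.

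\emph{Step 1. The defect core.} Along a subsequence, $Dv$ converges pointwise to some $Dv_\infty\in\ell^2$. Both $Du$ and $Du'$ converge pointwise to $D\bar u$, and $\F_\at[u]=\F_\at[u']$ in $B_R$. Hence $\HH_\at[\bar u]v_\infty=0$ on $\ZZ^d$. By \eqref{eq:strong} and density, $Dv_\infty=0$. Since $\langle x\rangle^{-d}$ tends to zero at infinity, it follows that
\[
\norm{k_a}_{B_{4MR}}\to0 .
\]
Directly from \eqref{eq:la}, we also have $\norm{k_a}_{B_{4MR}\setminus B_{R/4}}\lesssim R^{-1}$.

\emph{Step 2. Regularity.} Apply Theorem~\ref{thm:stab} on $\ZZ^d$ to $\eta(v-\bar v)$, where $\eta$ is a cutoff on the scale $R$ supported in $B_{3MR}$. By the Poincar\'e inequality, the commutators with $\eta$ are $O(R^{-1})$ in $\ell^2$. First take $\eta=1$ near $B_{2MR}$. Then take $\eta=1$ near $B_{2MR}\setminus B_{3R/4}$, with $\eta=0$ on $B_{R/2}$. Using \eqref{eq:la}, \eqref{eq:lc} and Step 1, we obtain
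\[
\norm{D^2v}_{B_{2MR}}\to0,\qquad\norm{D^2v}_{B_{2MR}\setminus B_{3R/4}}=o(R^{-3/4}).
\]

\emph{Step 3. Energy estimate.} Subtracting \eqref{eq:la} from $G$, we find that on $\Omega_a$
\[
G=D^*\sigma,\qquad\sigma=(S_\fe'-S_\at')v+\kappa-k_a .
\]
By \eqref{eq:S1} and Steps 1 and 2, $\norm\sigma_{\Omega_a^+}\to0$ and $\norm\sigma_{\Gamma^+}=o(R^{-3/4})$. Multiply $G(x)$ by $v(x)$ and sum over all nodes. By \eqref{eq:parts} and \eqref{eq:thin2},
\[
\gamma_\CB-CR^{-1}\le\sum_xG(x)\cdot v(x)\lesssim\norm\sigma_{\Omega_a^+}+\bigl(\norm\sigma_{\Gamma^+}+\norm{r_c}\bigr)R^{3/4}\to0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Put $E=R^{-d/2-1}$. We shall construct an admissible $u^*\in X_h$ with
\begin{equation}\label{eq:goal}
\norm{\nabla(u^*-\bar u)}_{L^2}\lesssim E,\qquad J(u^*)^{1/2}\lesssim R^{-3/4}E .
\end{equation}
This suffices. Indeed, $u^*\in\mathcal U$ for large $R$, so $J$ has a minimizer on the compact set of admissible elements of $\mathcal U$. Every minimizer $u$ has $J(u)\le J(u^*)$, and Proposition~\ref{prop:defect} gives $\norm{\nabla(u-u^*)}_{L^2}\lesssim E$.

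\emph{Step 1. A continuum problem without the defect.} Let $\tilde u$ be $\mathcal I\bar u$ multiplied by a cutoff on the scale $R$ that vanishes on $B_{R/4}$ and equals one outside $B_{R/2}$. By \eqref{eq:decay},
\[
|\nabla^j\tilde u|\lesssim(R+|x|)^{1-d-j},\qquad0\le j\le4 .
\]
Put $\tilde f=-\operatorname{div}W'(\nabla\tilde u)$. In what follows, $\F_*[\tilde u]$ denotes the force of the perfect crystal on the full lattice. By Lemma~\ref{lem:cons} and direct differentiation,
\begin{equation}\label{eq:tildef}
|\F_*[\tilde u]-\tilde f|+|\nabla^2\tilde f|\lesssim(R+|x|)^{-d-3}.
\end{equation}
At sites with $|x|\ge3R/4$ we have $\F_\at[\tilde u]=\F_\at[\bar u]=0$. So \eqref{eq:tildef} and linear interpolation give
\begin{equation}\label{eq:small}
|\tilde f(x)|\lesssim|x|^{-d-3},\qquad|\F_\fe[\tilde u](x)|\lesssim|x|^{-d-3}\qquad\text{for }|x|\ge7R/8,
\end{equation}
the first at all points and the second at sites.

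We seek $w\in X_h$ such that, at all interior nodes,
\begin{equation}\label{eq:w}
\F_\fe[w]=g:=\one_{\Omega_a}\F_\fe[\tilde u].
\end{equation}
Multiply $\tilde u$ by a cutoff on the scale $R_c$ that equals one on $B_{R_c/4}$ and vanishes outside $B_{R_c/2}$. Let $w^0\in X_h$ be the nodal interpolant of the product. The standard interpolation estimate and $\alpha<1+d/2$ give
\[
\norm{\nabla(w^0-\tilde u)}_{L^2}\lesssim R_c^{-d/2}+\norm{(1+|x|/R)^\alpha(R+|x|)^{-d-1}}_{L^2}\lesssim E .
\]
For $v\in X_h$, put $v^c=v-\sum_{x\in\Omega_a}v(x)\zeta_x$. The residual of $w^0$ in \eqref{eq:w}, tested with $v$, is
\[
\int\bigl(W'(\nabla w^0)-W'(\nabla\tilde u)\bigr):\nabla v+\sum_{x\in\Omega_a}\Bigl(\int\tilde f\zeta_x-g(x)\Bigr)\cdot v(x)+\int\tilde f\cdot v^c .
\]
The first term is $O(E)\norm{\nabla v}_{L^2}$. For $x\in\Omega_a$, the function $\zeta_x$ is even about $x$ and has integral one. So the bracket in the second term is $O(R^{-d-3})$, by \eqref{eq:tildef}. The function $v^c$ vanishes on $B_{7R/8}$ and equals $v$ outside $B_{2MR}$, and $\norm{v^c}_{L^2(B_{2MR})}\lesssim\norm{v}_{L^2(B_{3MR})}$. By \eqref{eq:small} and \eqref{eq:hardy}, the last two terms are $O(R^{-d/2-2}\log R)\norm{\nabla v}_{L^2}$.

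The residual is therefore $O(E)$ in the dual norm. The form $\int W''(0)(\nabla\cdot,\nabla\cdot)$ is coercive, and $\norm{\nabla w^0}_{L^\infty}\to0$ by \eqref{eq:inverse}. Using \eqref{eq:inverse} again for the nonlinear terms, the contraction principle yields a solution of \eqref{eq:w} with
\[
\norm{\nabla(w-\tilde u)}_{L^2}\lesssim E .
\]

\emph{Step 2. Regularity of the error.} Put $e=w-\tilde u$ at the sites of $B_{5MR}$. There $w^0=\tilde u$, so $\norm{De}_{B_{4MR}}\lesssim E$. By \eqref{eq:w}, in $B_{4MR}$ we have
\begin{equation}\label{eq:e}
\F_\fe[\tilde u+e]-\F_\fe[\tilde u]=-\one_{\ZZ^d\setminus\Omega_a}\F_\fe[\tilde u].
\end{equation}
The right side has norm $O(R^{-2}E)$, by \eqref{eq:small}. By \eqref{eq:S2}, the left side differs from $\HH_\fe e$ by a term of norm $O((R^{-d}+E)E)$. Hence $\norm{\HH_\fe e}_{B_{4MR}}\lesssim R^{-2}E$.

Subtract the mean of $e$, multiply by a cutoff, and apply \eqref{eq:symb2}. This gives
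\[
\norm{D^2e}_{B_{3MR}}\lesssim R^{-1}E .
\]
Take $p=8$ if $d=2$ and $p=4$ if $d=3$. The Sobolev inequality yields
\[
\norm{De}_{\ell^\infty(B_{2MR})}\le\norm{De}_{\ell^p(B_{2MR})}\lesssim R^{d/p-d/2}E=R^{-3/4}E .
\]

\emph{Step 3. Restoring the defect.} The lattice function $\bar u-\tilde u$ is supported in $B_{R/2}$, so it belongs to $X_h$. Put $\hat u=w+(\bar u-\tilde u)$. Then $\hat u=\bar u+e$ at the sites of $B_{5MR}$, and $\F_\fe[\hat u]=\F_\fe[w]=0$ at the nodes in $\Gamma\cup\Omega_c$. By \eqref{eq:e} and $\F_\at[\bar u]=0$, on $\Omega_a\cup\Gamma$ we have
\begin{gather*}
\F_\at[\hat u]=D^*\sigma-\one_\Gamma\F_\fe[\tilde u],\\
\sigma=(S_\at[\bar u+e]-S_\at[\bar u])-(S_\fe[\tilde u+e]-S_\fe[\tilde u]).
\end{gather*}
Lemma~\ref{lem:stress} gives $|\sigma|\lesssim[D^2e]+(\langle x\rangle^{-d}+[De])[De]$. Since $\langle x\rangle^{-d}\in\ell^2$, Step 2 implies
\[
\norm\sigma_{B_{3MR/2}}\lesssim R^{-3/4}E .
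\]
Lemma~\ref{lem:dir} now provides $z$, with $\norm{Dz}\lesssim R^{-3/4}E$, such that $u^*=\hat u+z$ is admissible. Moreover,
\[
J(u^*)^{1/2}\lesssim\norm\sigma_{\Gamma^+}+\norm{Dz}+\norm{\F_\fe[\tilde u]}_\Gamma\lesssim R^{-3/4}E .
\]
Finally, $u^*-\bar u$ is the sum of $w-\tilde u$, $z$, and the error of interpolating $\tilde u$ on $\T$. The gradient of the last has norm $\lesssim\norm{\nabla^2\tilde u}_{L^2}\lesssim E$. This proves \eqref{eq:goal}.
\end{proof}

\section{Examples of instability}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:opt}}

With Lam\'e moduli $\lambda,\mu>0$, the density is
\[
W(F)=\tfrac\lambda2(\operatorname{tr}\mathsf E)^2+\mu|\mathsf E|^2,\qquad\mathsf E=\tfrac12(\mathsf G^{\mathrm T}\mathsf G-I),\qquad\mathsf G=I+F\mathsf A^{-1}.
\]
Its acoustic tensor is $h_\CB(\xi)=\mu|k|^2I+(\lambda+\mu)k\otimes k$, where $k=\mathsf A^{-\mathrm T}\xi$. We first choose the interface mode, and then construct a potential that supports it. For $d=2$, ignore all third components below.

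\medskip\noindent\emph{Step 1. A decaying finite element mode.}
Write $h_\CB(\xi_1,\xi_2,0)=C_{11}\xi_1^2+C_{12}\xi_1\xi_2+C_{22}\xi_2^2$, and put $t_j=2\sin(\xi_j/2)$. For functions independent of $x_3$, interpolation on $\T$ reduces to interpolation on the planar Kuhn mesh. Averaging over the two triangles of a cell gives
\[
h_\fe(\xi_1,\xi_2,0)=C_{11}t_1^2+C_{12}\,t_1t_2\cos\frac{\xi_1+\xi_2}2+C_{22}t_2^2 .
\]
In particular, with $C'=h_\CB(e_2)$ and $C''=h_\CB(e_1-e_2)$,
\begin{equation}\label{eq:line}
h_\fe(\theta,\pi,0)=(2+2\cos\theta)\,C'+(2-2\cos\theta)\,C''.
\end{equation}

The wave vectors $k'$ and $k''$ that correspond to $e_2$ and $e_1-e_2$ are not parallel. On the plane they span, the matrices $C'/|k'|^2$ and $C''/|k''|^2$ are different and have the same determinant. On the normal to this plane, if $d=3$, they agree. So the eigenvalues of $C'^{-1}C''$ are $|k''|^2/|k'|^2$ times $\nu$, $\nu^{-1}$ and, if $d=3$, $1$, where $\nu>0$ and $\nu\ne1$. These eigenvalues $\nu_1,\dots,\nu_d$ are distinct. Let $\phi_1,\dots,\phi_d$ be real eigenvectors, and put
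\[
r_j=\frac{\sqrt{\nu_j}-1}{\sqrt{\nu_j}+1}\in(-1,1),\qquad
v_n=\sum_{j=1}^dr_j^n\phi_j\ \ (n\ge0),\qquad v_n=0\ \ (n<0),
\]
with the convention $0^0=1$. Each $r_j$ solves $(1-\nu_j)(1+r^2)+2(1+\nu_j)r=0$. By \eqref{eq:line}, the function $v(x)=(-1)^{x_2}v_{x_1}$ satisfies
\[
\HH_\fe v=(-1)^{x_2}b_{x_1},\qquad\text{with }b_n=0\text{ unless }n\in\{-1,0\}.
\]
Put $a(z)=-\sum_{n=-1}^0(\beta_n^{-1}-1)b_nz^n$.

\medskip\noindent\emph{Step 2. A positive symbol on one line.}
We construct a real symmetric matrix polynomial $P(t)$, positive definite for $|t|\le2$, such that
\begin{equation}\label{eq:P}
P(z+z^{-1})\sum_nv_nz^n=a(z)+O(z^{d-1})\qquad\text{as }z\to0 .
\end{equation}
The $r_j$ are distinct, so the matrix $Z$ with columns $v_0,\dots,v_{d-1}$ is invertible. Put
\[
s(z)=Z^{-1}\sum_nv_nz^n,\qquad\alpha(z)=Z^{\mathrm T}a(z),
\]
and number the components from $0$ to $l=d-1$. Then $s_j=z^j+O(z^d)$.

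Let $g$ be a real Laurent series with finite principal part. Removing its leading terms one at a time, we find a real polynomial $\{g\}$ such that $g(z)=\{g\}(z+z^{-1})+O(z)$. Define
\[
p_j=\Bigl\{\frac{\alpha_j-s_j}{s_l}\Bigr\}\quad(j<l),\qquad
p_l=\Bigl\{\frac{\alpha_l-\sum_{j<l}p_j(z+z^{-1})s_j}{s_l}\Bigr\}.
\]
With $p=(p_0,\dots,p_{l-1})^{\mathrm T}$ and a constant $\omega$, let
\[
P_0=\begin{pmatrix}I&p\\p^{\mathrm T}&p_l+\omega\end{pmatrix}.
\]
The first $l$ components of $P_0(z+z^{-1})s-\alpha$ are $s_l\,O(z)=O(z^d)$. The last is $O(z^d)+\omega s_l=O(z^{d-1})$, whatever the value of $\omega$. For large $\omega$, the Schur complement $p_l+\omega-|p|^2$ is positive on $[-2,2]$. Hence $P=Z^{-\mathrm T}P_0Z^{-1}$ has the required properties.

\medskip\noindent\emph{Step 3. The potential.}
For the deformation $y$, put $\Delta_2y(x)=y(x+e_2)-2y(x)+y(x-e_2)$ and
\[
q(x)=\mathsf A^{-\mathrm T}\Bigl(\tfrac12\bigl(y(x+e_j)-y(x-e_j)\bigr)\cdot\Delta_2y(x)\Bigr)_{j=1}^d .
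\]
The vector $q$ is invariant under isometries of $y$, and it vanishes for affine $y$. Its linearization at $u=0$ is $\Delta_2u$. Define finitely many matrices $K_m$, $m\in\ZZ^d$, by
\[
\sum_mK_me^{\imath m\cdot\xi}=\tfrac1{16}\bigl(P(2\cos\xi_1)-h_\fe(\xi)\bigr).
\]
They are real and symmetric, and $K_{-m}=K_m$. Take as the potential of the site $x$
\[
V=V_\fe+\tfrac12\sum_mq(x)\cdot K_m\,q(x+m).
\]
It is smooth, frame indifferent and of finite range, and its Cauchy--Born density is $W$. The point reflection about $x$ sends $q(x+m)$ to $-q(x-m)$, so $V$ is point symmetric. The symbol of $\Delta_2$ is $-4\sin^2(\xi_2/2)$, and therefore
\[
h_\at(\xi)=\bigl(1-\sin^4(\xi_2/2)\bigr)h_\fe(\xi)+\sin^4(\xi_2/2)\,P(2\cos\xi_1).
\]
By \eqref{eq:symb2} and the positivity of $P$, Assumption~\ref{A} holds.

Finally, $h_\at(\theta,\pi,0)=P(2\cos\theta)$. So $(-1)^{x_2}\HH_\at v(x)$ is the coefficient of $z^{x_1}$ on the left side of \eqref{eq:P}. It equals $-(\beta_{x_1}^{-1}-1)b_{x_1}$ for $x_1\le0$, and it vanishes for $1\le x_1\le d-2$. Since $b_n=\beta_n=0$ for $n\ge1$, we obtain \eqref{eq:opt1} and \eqref{eq:opt2}. \qed

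\subsection{The triangular lattice}

Let the columns of $\mathsf A$ be $(1,0)^{\mathrm T}$ and $(-1/2,\sqrt3/2)^{\mathrm T}$, and let $\beta_n=1$ for $n\le0$. The mesh is equilateral, and the interface is sharp and runs along a close-packed row, as in the examples of \cite{LM14}. Here $|k'|=|k''|$, so $r_2=-r_1$ and
\[
s(z)=\frac{(1,z)^{\mathrm T}}{1-r_1^2z^2},\qquad a=0 .
\]
We may take
\[
P_0(t)=\begin{pmatrix}1&-t\\-t&1+t^2\end{pmatrix},\qquad\text{since}\quad
P_0(z+z^{-1})\begin{pmatrix}1\\z\end{pmatrix}=\begin{pmatrix}-z^2\\2z+z^3\end{pmatrix}=O(z).
\]
The resulting crystal is stable. Yet the sharp interface scheme has an eigensolution of type I, in the terminology of \cite{LM14}, so the complementing condition there does not follow from the phonon condition. By Theorem~\ref{thm:stab}, evaluating both forces on one row of atoms removes the instability.

\section{Conclusion}\label{sec:concl}

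An overlap of $d-1$ atomic layers is sufficient, and in general necessary, for the force balance equations of the two models to inherit the stability of the crystal. With this overlap the hybrid method converges whenever the atomistic solution is strongly stable, both for smooth deformations and for point defects. Corners and coarsening of the mesh are allowed.

The results have some limitations. We bound the error of every minimizer near $\bar u$, but do not prove that the minimizer is unique. In Theorem~\ref{thm:defect} the mesh resolves the lattice in a region comparable in size to the atomistic one. This does not change the order of the cost, but it would be useful to let coarsening begin at a bounded distance from $\Gamma$. The unstable examples use specially constructed many-body potentials, and they do not show that the classical scheme fails for any commonly used potential.

We have considered only simple lattices and have not treated dislocations. The relation \eqref{eq:orth} uses only the stencil of the cheaper model, so it may also be useful for multilattices and for the coupling of quantum and classical force fields.

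\end{document}
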